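\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathscr{E}}
\def\FF{\mathscr{F}}
\def\VV{\mathscr{V}}
\def\QQ{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\scale{\mathtt{s}}
\def\rs{\mathrm{s}}
\def\ri{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\title{On the phase transition of stiff problems\\ via pointwise convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A one-dimensional heat conductor with a shrinking barrier becomes impermeable, semi-permeable or permeable in the limit, according as the total thermal resistance of the barrier tends to infinity, to a positive number or to zero. Li and Sun established this phase transition as a Mosco convergence of Dirichlet forms. They treated the phases one after another and assumed a technical condition on the speed measure and the resistance. In this note we prove all three phases by one short argument, which uses pointwise convergence in place of their $L^2$ translation estimate. The technical condition is not needed. The Brownian case and the continuity of the phase transition, proved separately before, come out of the same argument.
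\end{abstract}

\tableofcontents

\section{Introduction}

A stiff problem (cf.\ \cite{SP80}) asks what remains of a thin, poorly conducting layer when its thickness goes to zero. The basic example is the heat equation
\[
\partial_t u^\varepsilon=\tfrac12\,\partial_x\bigl(a_\varepsilon\,\partial_x u^\varepsilon\bigr)\quad\text{on }\R,
\]
where $a_\varepsilon=\kappa\varepsilon$ on $(-\varepsilon,\varepsilon)$ and $a_\varepsilon=1$ elsewhere. Its limit as $\varepsilon\downarrow0$ has a jump at the origin. Lejay \cite{L16} introduced the process that describes this limit, the snapping out Brownian motion. It lives on $\G=(-\infty,0-]\cup[0+,\infty)$, and it is a reflecting Brownian motion that occasionally jumps between $0+$ and $0-$.

Li and Sun \cite{LS20} placed this example in a general setting. The material has a speed measure $m$ and a thermal resistance $\lambda$, which is the measure induced by a scale function. One cuts it at the origin and inserts a barrier $(-\varepsilon_n,\varepsilon_n)$ of total resistance $\bar\gamma(n)$. Their main result \cite[Theorem~4.6]{LS20}\footnote{Numbering and comparisons refer to the arXiv version of \cite{LS20}.} says that if $\varepsilon_n\downarrow0$ and $\bar\gamma(n)\to\bar\gamma$, then the associated Dirichlet forms converge in the sense of Mosco to the form of
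\begin{itemize}
\item[(1)] two separate reflecting diffusions, when $\bar\gamma=\infty$;
\item[(2)] a snapping out diffusion, when $0<\bar\gamma<\infty$;
\item[(3)] the diffusion without barrier, when $\bar\gamma=0$.
\end{itemize}
It is proved under the hypothesis
\begin{equation}\label{EQ1TECH}
\Bigl(\bar\gamma(n)+\sup_{x\in\R}\lambda([x,x+\varepsilon_n])\Bigr)\cdot\sup_{x\in\R}m([x,x+\varepsilon_n])\longrightarrow0 .
\end{equation}
This hypothesis serves to show that a function of bounded energy is close in $L^2(m)$ to the translate obtained by cutting out the barrier. In each phase the proof then appeals to the closedness of a limiting form. The third phase needs in addition the Banach--Saks theorem and quasi-everywhere convergence. The authors expected that the resulting restriction on $\bar\gamma(n)$ is inessential, and they removed it by a second argument when $m$ and $\lambda$ are the Lebesgue measure \cite[\S4.4]{LS20}. Their later papers \cite{LS18W,LS24} treat Walsh's Brownian motion, again without such a hypothesis, and a planar barrier. In both, the material outside the barrier is Brownian.

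Our purpose is to give a simpler proof of this theorem, valid without \eqref{EQ1TECH}. It rests on two observations. First, the translate need not be compared with the original function in $L^2(m)$, nor even belong to that space. The derivatives of the translates all lie in the single Hilbert space $L^2(\lambda)$. A weak limit there gives pointwise convergence, and with it the limit function and both of its values at $0\pm$. Second, the three limits are one functional,
\[
\frac12\int_\G\Bigl(\frac{du}{d\lambda}\Bigr)^2d\lambda+\frac{(u(0+)-u(0-))^2}{2\bar\gamma},
\]
whose last term is jointly lower semicontinuous in the jump and in $\bar\gamma\in[0,\infty]$. So the phases never have to be distinguished, and continuity at the origin in the third phase is just the finiteness of that term. We use no translation estimate, no potential theory and no property of the limiting forms beyond their definition. The one ingredient added in exchange is a truncation to compact support.

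Let us say what is borrowed. The shift that removes the barrier, the Cauchy--Schwarz inequality inside it and the interpolation across it come from \cite{LS20}; they are collected and reproved in Lemma~\ref{LMSER}. Recovering a function from the limit of its derivatives is the usual way to prove that a one-dimensional form is closed. See for instance \cite[\S2.3]{Li23}, where the jump term is also read as an atom of the resistance. Truncating and then taking a diagonal sequence is a standard device for Dirichlet forms and $\Gamma$-convergence \cite{FOT11,B02}. Limits in which a scale function develops jumps were studied earlier, in other frameworks, by Ogura \cite{O89} and by Buttazzo and Freddi \cite{BF91}. No result from these works enters the proof.

The note is arranged as follows. In \S\ref{SEC2} we define the forms and prove two elementary lemmas. The phase transition is Theorem~\ref{THMMAIN} in \S\ref{SEC31}. Examples are given in \S\ref{SEC32}, and continuity in $\bar\gamma$ is derived in \S\ref{SEC33}.

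\subsection*{Notations}

We write $\G_+:=[0+,\infty)$, $\G_-:=(-\infty,0-]$ and $\G:=\G_-\cup\G_+$, where $0+$ and $0-$ are different points. The jump of a function $u$ on $\G$ is $[u]:=u(0+)-u(0-)$. For $x<0$, $\int_0^x$ means $-\int_x^0$. Quadratic forms are written with one argument, as in $\EE(u):=\EE(u,u)$.

Throughout, $m$ and $\lambda$ are fully supported Radon measures on $\R$ without atoms, regarded also as measures on $\G$. We put $H:=L^2(\R,m)=L^2(\G,m)$ and $\scale(x):=\int_0^xd\lambda$. On an interval, $u\ll\lambda$ means that $u(y)-u(x)=\int_x^y\phi\,d\lambda$ for some locally $\lambda$-integrable $\phi=:du/d\lambda$. Equivalently, $u$ is a locally absolutely continuous function of $\scale$. An element of $H$ is identified with its continuous version on $\R$ or $\G$ when it has one.

\section{Dirichlet forms in the stiff problem}\label{SEC2}

\subsection{Convergence in the sense of Mosco}

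Each form on $H$ is given the value $\infty$ outside its domain.

\begin{definition}[\cite{M94}]
Forms $\mathcal A_n$ on $H$ converge to a form $\mathcal A$ in the sense of Mosco if the following two conditions hold.
\begin{itemize}
\item[(M1)] Whenever $f_n\to f$ weakly in $H$, we have $\mathcal A(f)\le\liminf_n\mathcal A_n(f_n)$.
\item[(M2)] Each $g\in H$ is the strong limit of some $h_n\in H$ with $\limsup_n\mathcal A_n(h_n)\le\mathcal A(g)$.
\end{itemize}
\end{definition}

For Dirichlet forms this is equivalent to strong convergence of the resolvents, and also of the semigroups \cite{M94}. We shall verify (M1) and (M2) directly.

\subsection{The forms of the three phases}

Let $\VV$ be the space of functions $u$ on $\G$ such that $u\ll\lambda$ on each of $\G_\pm$, $du/d\lambda\in L^2(\lambda)$, and
\begin{equation}\label{EQ2BC}
u(\pm\infty):=\lim_{x\to\pm\infty}u(x)=0\quad\text{if }\lambda(\G_\pm)<\infty .
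\end{equation}
No integrability with respect to $m$ is required. The limiting forms of \cite{LS20} are
\begin{align}
\FF&:=\VV\cap H, & \EE(u)&:=\frac12\int_\G\Bigl(\frac{du}{d\lambda}\Bigr)^2d\lambda, \label{EQ2IMP}\\
\FF^\rs&:=\FF, & \EE^\rs(u)&:=\EE(u)+\frac\kappa4[u]^2\qquad(\kappa>0), \label{EQ2SEMI}\\
\FF^\ri&:=\{u\in\FF:[u]=0\}, & \EE^\ri(u)&:=\EE(u). \label{EQ2PERM}
\end{align}
They correspond to the processes (1), (2) and (3) of the introduction. To handle them together, define
\[
\QQ_r(u):=\frac12\int_\G\Bigl(\frac{du}{d\lambda}\Bigr)^2d\lambda+\frac{[u]^2}{2r},\qquad u\in\VV,\quad r\in[0,\infty],
\]
with the conventions $a^2/\infty=0$, $0/0=0$, and $a^2/0=\infty$ for $a\ne0$. Put $\QQ_r:=\infty$ on $H\setminus\FF$. As forms on $H$,
\begin{equation}\label{EQ2ID}
\QQ_\infty=\EE,\qquad \QQ_{2/\kappa}=\EE^\rs,\qquad \QQ_0=\EE^\ri .
\end{equation}
The function $(a,r)\mapsto a^2/r\in[0,\infty]$ on $\R\times[0,\infty]$ vanishes where $a=0$ and is continuous where $a\neq0$. Hence
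\begin{equation}\label{EQ2LSC}
(a,r)\mapsto a^2/r\ \text{ is lower semicontinuous, and is continuous in $r$ for fixed $a$.}
\end{equation}

\begin{lemma}\label{LMCUT}
For each $g\in\FF$ there are compactly supported $g_k\in\FF$ such that $g_k\to g$ in $H$ and $\QQ_r(g_k)\le\QQ_r(g)+1/k$ for all $r\in[0,\infty]$ and $k\geq1$.
\end{lemma}

\begin{proof}
Set
\[
w_k:=\bigl(k-|\scale|/k^2\bigr)^+,\qquad g_k:=\sgn(g)\cdot\min\bigl\{(|g|-1/k)^+,\,w_k\bigr\}.
\]
Then $|g_k|\le|g|$ and $g_k\to g$ pointwise, so $g_k\to g$ in $H$. Near $\pm\infty$, the function $w_k$ vanishes if $\lambda(\G_\pm)=\infty$, and otherwise $(|g|-1/k)^+$ vanishes by \eqref{EQ2BC}. Thus $g_k$ has compact support. On each half-line $g_k\ll\lambda$, and at $\lambda$-a.e.\ point its derivative is one of $0$, $dg/d\lambda$, $\pm dw_k/d\lambda$. Since $\int(dw_k/d\lambda)^2d\lambda\le2k^3\cdot k^{-4}$, we get $\EE(g_k)\le\EE(g)+1/k$. Finally $|[g_k]|\le|[g]|$, because $w_k(0\pm)=k$ and so the same $1$-Lipschitz map is applied to $g(0+)$ and $g(0-)$.
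\end{proof}

\subsection{The forms with a barrier}\label{SEC23}

Let $0<\varepsilon_n\to0$ and $I_n:=(-\varepsilon_n,\varepsilon_n)$. Let $\gamma_n$ be a finite, fully supported measure on $I_n$ without atoms, and put $\bar\gamma(n):=\gamma_n(I_n)$. Define $T_n:\G\to\R\setminus I_n$ by $T_nx:=x\pm\varepsilon_n$ for $x\in\G_\pm$. The resistance of the material with the barrier inserted is
\[
\lambda_n:=\lambda\circ T_n^{-1}+\gamma_n .
\]
Note that $\lambda_n(\G_\pm)$ is finite exactly when $\lambda(\G_\pm)$ is. The associated Dirichlet form is
\[
\begin{aligned}
\FF^n&:=\Bigl\{f\in H:\ f\ll\lambda_n\text{ on }\R,\ \frac{df}{d\lambda_n}\in L^2(\lambda_n),\ f\text{ satisfies \eqref{EQ2BC}}\Bigr\},\\
\EE^n(f)&:=\frac12\int_\R\Bigl(\frac{df}{d\lambda_n}\Bigr)^2d\lambda_n .
\end{aligned}
\]
For $u\in\VV$, let $J_nu$ be the continuous function on $\R$ given by
\[
J_nu:=u\circ T_n^{-1}\ \text{ off }I_n,\qquad J_nu(x):=u(0-)+[u]\,\frac{\gamma_n((-\varepsilon_n,x))}{\bar\gamma(n)}\ \text{ for }x\in I_n .
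\]
The next lemma is the rule that resistances in series add.

\begin{lemma}\label{LMSER}
\begin{itemize}
\item[(1)] If $f\in\FF^n$, then $f\circ T_n\in\VV$ and $\QQ_{\bar\gamma(n)}(f\circ T_n)\le\EE^n(f)$.
\item[(2)] If $u\in\VV$ has compact support, then $J_nu\in\FF^n$, $\EE^n(J_nu)=\QQ_{\bar\gamma(n)}(u)$, and $J_nu\to u$ in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f\in\FF^n$, $\psi:=df/d\lambda_n$ and $u:=f\circ T_n$. Then $u\in\VV$ with $du/d\lambda=\psi\circ T_n$, and
\[
\EE^n(f)=\frac12\int_\G\Bigl(\frac{du}{d\lambda}\Bigr)^2d\lambda+\frac12\int_{I_n}\psi^2\,d\gamma_n,\qquad [u]=\int_{I_n}\psi\,d\gamma_n .
\]
The Cauchy--Schwarz inequality gives (1), with equality when $\psi$ is constant on $I_n$. In (2), $f=J_nu$ belongs to $\FF^n$ and is such an equality case. The functions $J_nu$ are bounded by $\sup|u|$, vanish outside a fixed compact set, and converge to $u$ at every $x\ne0$. As $m(\{0\})=0$, they converge in $H$.
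\end{proof}

\section{The phase transition}\label{SEC3}

\subsection{The three phases}\label{SEC31}

\begin{theorem}\label{THMMAIN}
Let $(\EE^n,\FF^n)$ be as in \S\ref{SEC23}, and suppose that $\bar\gamma(n)\to\bar\gamma\in[0,\infty]$. Then $(\EE^n,\FF^n)$ converges in the sense of Mosco to
\begin{itemize}
\item[(1)] the form $(\EE,\FF)$ of \eqref{EQ2IMP}, if $\bar\gamma=\infty$;
\item[(2)] the form $(\EE^\rs,\FF^\rs)$ of \eqref{EQ2SEMI} with $\kappa=2/\bar\gamma$, if $0<\bar\gamma<\infty$;
\item[(3)] the form $(\EE^\ri,\FF^\ri)$ of \eqref{EQ2PERM}, if $\bar\gamma=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{EQ2ID}, the claim is that $\EE^n$ converges to $\QQ_{\bar\gamma}$.

\smallskip
\emph{Proof of} (M1). Let $f_n\to f$ weakly in $H$. We may assume that $L:=\liminf_n\EE^n(f_n)$ is finite and, passing to a subsequence, that $f_n\in\FF^n$ and $\EE^n(f_n)\to L$. Put $u_n:=f_n\circ T_n\in\VV$. By Lemma~\ref{LMSER}(1), the derivatives $\phi_n:=du_n/d\lambda$ are bounded in $L^2(\lambda)$. Along a further subsequence they converge weakly to some $\phi\in L^2(\lambda)$.

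Fix $K=[a,b]$ with $0<a<b$. For large $n$,
\begin{equation}\label{EQ3KEY}
u_n(0+)=f_n(x)-\int_0^{x-\varepsilon_n}\phi_n\,d\lambda,\qquad x\in K .
\end{equation}
The integrals are uniformly bounded on $K$. They converge pointwise to $\int_0^x\phi\,d\lambda$, since $1_{(0,x-\varepsilon_n)}\to1_{(0,x)}$ strongly in $L^2(\lambda)$. So the right side of \eqref{EQ3KEY} converges weakly in $L^2(K,m)$. The left side is constant in $x$, and $0<m(K)<\infty$. Therefore $u_n(0+)$ tends to a finite limit $c_+$, and $f(x)=c_++\int_0^x\phi\,d\lambda$ for $m$-a.e.\ $x\in K$. As $K$ is arbitrary and the negative half-line is symmetric, $f$ has the version
\[
f(x)=c_\pm+\int_0^x\phi\,d\lambda\quad(x\in\G_\pm),\qquad c_\pm=\lim_nu_n(0\pm).
\]
If $\lambda(\G_\pm)<\infty$, then $1_{\G_\pm}\in L^2(\lambda)$, and letting $n\to\infty$ in $u_n(0\pm)+\int_0^{\pm\infty}\phi_n\,d\lambda=0$ gives $f(\pm\infty)=0$. Thus $f\in\FF$, $df/d\lambda=\phi$ and $[u_n]\to[f]$. Weak lower semicontinuity of the norm of $L^2(\lambda)$, \eqref{EQ2LSC} and Lemma~\ref{LMSER}(1) now yield
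\[
\QQ_{\bar\gamma}(f)\le\liminf_n\QQ_{\bar\gamma(n)}(u_n)\le L .
\]

\emph{Proof of} (M2). We may assume $g\in\FF$. Take $g_k$ from Lemma~\ref{LMCUT}. For each fixed $k$, $J_ng_k\to g_k$ in $H$ by Lemma~\ref{LMSER}(2). Hence, if $k(n)\to\infty$ slowly enough, $h_n:=J_ng_{k(n)}$ converges to $g$ in $H$. By the same two lemmas and \eqref{EQ2LSC},
\[
\EE^n(h_n)=\QQ_{\bar\gamma(n)}(g_{k(n)})\le\QQ_{\bar\gamma(n)}(g)+\frac1{k(n)}\longrightarrow\QQ_{\bar\gamma}(g). \qedhere
\]
\end{proof}

\begin{remark}
The only hypothesis left, the convergence of $\bar\gamma(n)$, is also necessary for the Mosco convergence of $\EE^n$. Indeed, Mosco limits are unique and are inherited by subsequences. By the theorem, a Mosco limit of $\EE^n$ must therefore equal $\QQ_r$ for every cluster point $r\in[0,\infty]$ of $\bar\gamma(n)$. But the forms $\QQ_r$ are pairwise different, as one sees on the function equal to $(\scale(1)-\scale)^+$ on $\G_+$ and to $0$ on $\G_-$.
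\end{remark}

\subsection{Brownian and Ornstein--Uhlenbeck cases}\label{SEC32}

Both examples below include situations in which \eqref{EQ1TECH} fails.

\begin{example}
Take $m=\lambda=dx$ and $\gamma_n=(\kappa\varepsilon_n)^\alpha dx$ with $\kappa>0$ and $\alpha\in\R$, so that $\bar\gamma(n)=2\kappa^\alpha\varepsilon_n^{1+\alpha}$. Theorem~\ref{THMMAIN} gives two reflecting Brownian motions for $\alpha<-1$, the snapping out Brownian motion with parameter $\kappa$ for $\alpha=-1$, and Brownian motion on $\R$ for $\alpha>-1$. This recovers \cite[\S4.4]{LS20}. Condition \eqref{EQ1TECH} fails here when $\alpha\le-2$.
\end{example}

\begin{example}
Take $m=e^{-x^2}dx$ and $\lambda=e^{x^2}dx$, which describe the Ornstein--Uhlenbeck operator $\frac12u''-xu'$. Then $\sup_x\lambda([x,x+\varepsilon_n])=\infty$ for every $n$, so \eqref{EQ1TECH} fails for every choice of barriers. Theorem~\ref{THMMAIN} applies in all three phases.
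\end{example}

\subsection{Continuity in the total resistance}\label{SEC33}

The continuity theorem of \cite[\S4.5]{LS20} is the case of barriers of width zero.

\begin{corollary}
If $r_n\to r$ in $[0,\infty]$, then $\QQ_{r_n}$ converges to $\QQ_r$ on $H$ in the sense of Mosco.
\end{corollary}

\begin{proof}
The proof of (M1) above applies with $\varepsilon_n=0$ and $u_n=f_n$, with $r_n$, $r$ and $\QQ_{r_n}$ in place of $\bar\gamma(n)$, $\bar\gamma$ and $\EE^n$. Lemma~\ref{LMSER}(1) is then replaced by an identity. For (M2) take $h_n=g$ and use \eqref{EQ2LSC}.
\end{proof}

\end{document}
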